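# A short proof of Schnurr's theorems on the symbol and the generalized Blumenthal–Getoor indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnurr (2013) computed the probabilistic symbol of a homogeneous diffusion with jumps and derived two maximal inequalities and eight growth laws from it. We prove his three main theorems from one identity, one calculus inequality and one application of the Borel–Cantelli lemma. The idea is to average the characteristic function of the stopped process over $d$ line segments, which gives both maximal inequalities. A Gaussian average then makes the constant in the second inequality absolute.

## 1. The theorem

Fix $x\in\mathbb R^d$ and write $P=P^x$. The filtration satisfies the usual conditions. Let $X$ be a homogeneous diffusion with jumps started at $x$, that is, a semimartingale with characteristics
$$\ell(X_s)\,ds,\qquad Q(X_s)\,ds,\qquad N(X_s,dw)\,ds$$
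relative to a truncation function $w\chi(w)$. The process need not be Markov. Throughout, $\ell$, $Q$ and $n=\int(1\wedge|w|^2)N(\cdot,dw)$ are Borel and locally bounded. Put
$$p(y,\xi)=-i\ell(y)\cdot\xi+\tfrac12\,\xi\cdot Q(y)\xi-\int g_\xi(w)\,N(y,dw),$$
where $g_\xi(w)=e^{i\xi\cdot w}-1-i\xi\cdot w\,\chi(w)$. Taylor's formula gives $|g_\xi(w)|\le C(1+|\xi|^2)(1\wedge|w|^2)$. Hence, for every bounded set $D$,
$$|p(y,\xi)|\le C_D(1+|\xi|^2),\qquad y\in D. \tag{1}$$

Some statements use the sector condition: for some $c_0>0$,
$$|\operatorname{Im}p(y,\xi)|\le c_0\operatorname{Re}p(y,\xi)\quad\text{for all }y,\xi. \tag{S}$$
In that case let $a=\arctan(1/(2c_0))$, which is $1/(4\kappa)$ in the notation of [10]. Define
$$H(x,R)=\sup_{|y-x|\le2R}\ \sup_{|\xi|\le1/R}|p(y,\xi)|,\qquad h(x,R)=\inf_{|y-x|\le2R}\ \sup_{|\xi|\le a/R}\operatorname{Re}p(y,\xi).$$
Define $H(R)$ and $h(R)$ likewise, with $y$ ranging over $\mathbb R^d$. With $\sup\emptyset=0$ and $\inf\emptyset=\infty$, set
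$$\beta_0=\sup\{\alpha\ge0:\limsup_{R\to\infty}R^\alpha H(R)=0\},\qquad \beta^x_\infty=\inf\{\alpha>0:\limsup_{R\to0}R^\alpha H(x,R)=0\}.$$
Replacing $\limsup$ by $\liminf$ defines $\underline\beta_0,\underline\beta^x_\infty$. Replacing $H$ by $h$ defines $\overline\delta_0,\overline\delta^x_\infty$. Making both replacements defines $\delta_0,\delta^x_\infty$. Finally, write
$$Y_t=X_t-x,\qquad M_t=\sup_{s\le t}|Y_s|.$$

**Theorem.**

**(A)** *Let $\sigma$ be the first exit time from a compact neighbourhood of $x$. Suppose $p(\cdot,\xi)$ is finely continuous at $x$, meaning that $p(X_s,\xi)\to p(x,\xi)$ a.s. as $s\downarrow0$. Then*
$$\lim_{t\downarrow0}\frac{1-Ee^{i\xi\cdot Y_{t\wedge\sigma}}}{t}=p(x,\xi).$$

**(B)** *For all $t,R>0$,*
$$P(M_t\ge R)\le7d\,t\,H(x,R),\qquad\text{and under (S)}\qquad P(M_t<R)\le\frac{80}{t\,h(x,R)}.$$

**(C)** *For $\lambda\in(0,\infty)$ the following hold almost surely. Rows 3 and 4 assume* (S).

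| Row | Conclusion | As $t\to\infty$, if | As $t\to0$, if |
|---|---|---|---|
| 1 | $\lim t^{-1/\lambda}M_t=0$ | $\lambda<\beta_0$ | $\lambda>\beta^x_\infty$ |
| 2 | $\liminf t^{-1/\lambda}M_t=0$ | $\lambda<\underline\beta_0$ | $\lambda>\underline\beta^x_\infty$ |
| 3 | $\limsup t^{-1/\lambda}M_t=\infty$ | $\lambda>\overline\delta_0$ | $\lambda<\overline\delta^x_\infty$ |
| 4 | $\lim t^{-1/\lambda}M_t=\infty$ | $\lambda>\delta_0$ | $\lambda<\delta^x_\infty$ |

Part (A) is Theorem 3.6 of [10], part (B) is Proposition 3.10, and part (C) contains Theorems 3.11 and 3.12. Parts (B) and (C) do not need the continuity assumed there.

The hypothesis of (A) needs a comment. The statement in [10] asks for fine continuity of $\ell$, $Q$ and the scalar function $n$. The last step of its proof uses fine continuity of $\int g_\xi(w)N(\cdot,dw)$, calling this "the continuity assumption on $N$". Under that reading, our hypothesis follows from Schnurr's. If only $\ell$, $Q$ and $n$ are finely continuous, the limit need not exist (Example 2).

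## 2. Earlier proofs and what is new

The growth laws go back to Blumenthal and Getoor [1] and Pruitt [7] for Lévy processes, and to Schilling [8] for Feller processes. Kühn [5] gives later refinements for Lévy-type processes.

Schnurr [10] proves (A) by treating each term of the canonical decomposition separately. His proof of the first inequality in (B) removes the large jumps, stops twice, applies Doob's inequality, and compares each characteristic with the symbol. For the second inequality he refers to [8, Lemmas 4.1 and 6.3]. He writes out one of the eight laws.

The simplest arguments I know are the later ones for Feller processes and martingale problems, and these are the basis of my comparison.

* **First inequality** ([2, Theorem 5.1], [4, Proposition 2.8]; see also the survey [6]). One applies Dynkin's formula to a smooth bump function $f$ and writes the generator as a Fourier integral. Since $\hat f$ has unbounded support, one controls the high frequencies through the subadditivity of $\sqrt{|p(y,\cdot)|}$. The constant is $2\int(1+|\xi|^2)|\hat f(\xi)|\,d\xi$.
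* **Second inequality** ([2, Theorem 5.5], [9, Proposition 4.3]). One tests with a single cosine. This gives a bound in terms of $\sup_\xi\inf_y\operatorname{Re}p$. The theorem requires $\inf_y\sup_\xi\operatorname{Re}p$, which can be positive when the former is zero (Example 1).

The proof below differs in three ways.

1. It uses only frequencies in the ball that appears in the statement. The bump function, the generator and its Fourier representation, and the subadditivity estimate all drop out.
2. The same average proves the second inequality, with the infimum and supremum in the required order.
3. One pathwise statement, (9) below, yields all eight laws.

Sections 3–5 prove (A), (C), and (B) with $364d$ in place of $80$. Section 6 is needed only to remove the dimension from that constant, as the statement in [10] requires.

The ingredients are classical. Lemma 1 is the exponential martingale property of the characteristics [3, II.2.42], which we prove directly. Inequality (5) is the calculation behind Lévy's truncation inequality. Testing with a cosine under (S) is Schilling's idea. Gaussian averages of $1-\cos$ appear in [10, Lemma 5.1], where they bound the jump kernel. The contribution here is to apply these averages directly to the stopped process. From stochastic calculus we use only Itô's formula, the definition of the characteristics, and optional stopping.

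## 3. The identity, and proof of (A)

**Lemma 1.** *Let $T$ be a bounded stopping time and $D$ a bounded set with $X_s\in D$ for all $s<T$. Then*
$$E\big[1-e^{i\xi\cdot Y_T}\big]=E\int_0^Te^{i\xi\cdot Y_s}\,p(X_s,\xi)\,ds. \tag{2}$$

*Proof.* By the definition of the first characteristic, there is a local martingale $V$ with
$$Y_t=V_t+\int_0^t\ell(X_s)\,ds+\sum_{s\le t}\big(1-\chi(\Delta X_s)\big)\Delta X_s .$$
Itô's formula for $Z=e^{i\xi\cdot Y}$ therefore reads
$$Z_t=1+i\int_0^tZ_{s-}\,\xi\cdot dV_s+\int_0^tZ_s\Big(i\xi\cdot\ell(X_s)-\tfrac12\xi\cdot Q(X_s)\xi\Big)ds+\sum_{s\le t}Z_{s-}\,g_\xi(\Delta X_s).$$
The process $\int_0^t\int|g_\xi(w)|N(X_s,dw)\,ds$ is finite and continuous, hence locally integrable. By the definition of the third characteristic, the last sum thus differs from $\int_0^tZ_s\int g_\xi(w)N(X_s,dw)\,ds$ by a local martingale. So
$$Z_t-1+\int_0^tZ_s\,p(X_s,\xi)\,ds$$
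is a local martingale. Stopped at $T$ it is bounded, by (1), and therefore has mean zero. ∎

**Proof of (A).** Take $T=t\wedge\sigma$ in (2) and substitute $s=vt$:
$$\frac{1-Ee^{i\xi\cdot Y_{t\wedge\sigma}}}t=E\int_0^1\mathbf 1_{\{vt<\sigma\}}\,e^{i\xi\cdot Y_{vt}}\,p(X_{vt},\xi)\,dv. \tag{3}$$
The integrand is bounded by (1). Right-continuity gives $\sigma>0$ and $Y_{vt}\to0$, so the integrand tends to $p(x,\xi)$. Dominated convergence finishes the proof. ∎

## 4. The maximal inequalities

Let $H^\circ(R)$ and $h^\circ(R)$ be defined like $H(x,R)$ and $h(x,R)$, but over the smaller ball $|y-x|\le R$. Then $H^\circ(R)\le H(x,R)$ and $h^\circ(R)\ge h(x,R)$.

**Proposition 2.** *For $t,R>0$ and $c=364d$,*
$$P(M_t\ge R)\le7d\,t\,H^\circ(R),\qquad\text{and under (S)}\qquad t\,h^\circ(R)\,P(M_t<R)\le c.$$

*Proof.* Let $L>0$ and let $m$ be a finite measure on $\mathbb R^d$ with finite second moment. Replace $\xi$ by $\xi/L$ in (2), take real parts, and integrate against $m$. Fubini's theorem applies by (1) and gives
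$$E\,u(Y_T/L)=E\int_0^TF(X_s)\,ds, \tag{4}$$
where
$$u(w)=\int\big(1-\cos(\xi\cdot w)\big)\,m(d\xi),\qquad F(y)=\int\operatorname{Re}\big[e^{i\xi\cdot(y-x)/L}\,p(y,\xi/L)\big]\,m(d\xi).$$

Take for $m$ the length measure on the $d$ segments joining $0$ to the standard unit vectors. It has mass $d$ and is supported in the closed unit ball. Moreover,
$$u(w)=\sum_{j=1}^d\Big(1-\frac{\sin w_j}{w_j}\Big)\ge\frac17\sum_{j=1}^d(1\wedge w_j^2)\ge\frac17\,(1\wedge|w|^2). \tag{5}$$
Indeed, $1-\frac{\sin v}{v}$ is at least $v^2/6-v^4/120$ for $|v|\le2$, and at least $1/2$ for $|v|\ge 2$. Write $\tau_r=\inf\{s:|Y_s|\ge r\}$.

*First inequality.* Take $L=R$ and $T=t\wedge\tau_r$ with $0<r<R$. On $\{M_t\ge R\}$ we have $\tau_r\le t$, so $|Y_T|\ge r$ by right-continuity. For $s<T$ we have $F(X_s)\le d\,H^\circ(R)$. So (4) and (5) give
$$\frac{r^2}{7R^2}\,P(M_t\ge R)\le d\,t\,H^\circ(R).$$
Let $r\uparrow R$.

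*Second inequality.* Put $K=\sqrt{1+c_0^2}$. Since $a\le\pi/2$ and $ac_0\le1/2$, we have $a^2K^2\le(\pi^2+1)/4<2.72$. Condition (S) says that $|p|\le K\operatorname{Re}p$. As $|e^{iv}-1|\le|v|$, it follows that
$$\operatorname{Re}(e^{iv}p)\ge(1-K|v|)\operatorname{Re}p,\qquad v\in\mathbb R. \tag{6}$$
Take $L=2KR$, fix $y$ with $|y-x|\le R$, and let $\psi(\xi)=\operatorname{Re}p(y,\xi/L)$. By (6), $F(y)\ge\frac12\int\psi\,dm$.

To compare this average with the values of $\psi$, put $\psi_w(\xi)=1-\cos(\xi\cdot w)$ and write $Q(y)=L^2\sum_jq_jq_j^{\top}$ with $q_j\in\mathbb R^d$. Then
$$\psi=\int\psi_{w/L}\,N(y,dw)+\sum_j\lim_{\varepsilon\to0}\varepsilon^{-2}\psi_{\varepsilon q_j}, \tag{7}$$
and the $j$th limit is dominated by $\frac12(\xi\cdot q_j)^2$. By (5),
$$\psi_w(z)\le(2+|z|^2)(1\wedge|w|^2)\le7(2+|z|^2)\int\psi_w\,dm .$$
The inequality between the outer terms is linear in $\psi_w$, so by (7) it also holds for $\psi$. Hence
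$$h^\circ(R)\le\sup_{|z|\le2aK}\psi(z)\le91\int\psi\,dm\le182\,F(y).$$
Now take $T=t\wedge\tau_R$, which equals $t$ on $\{M_t<R\}$. By (4) and $u\le2d$,
$$t\,h^\circ(R)\,P(M_t<R)\le h^\circ(R)\,ET\le182\,E\,u(Y_T/L)\le364d. \tag{8}$$
∎

## 5. Proof of (C)

Statements involving $h$ or $h^\circ$ are made only under (S). For $k\in\mathbb Z\setminus\{0\}$ consider the events
$$A_k=\{M_t\ge2^k\text{ for some }t\text{ with }tH^\circ(2^k)\le k^{-2}\},$$
$$B_k=\{M_t<2^k\text{ for some }t\text{ with }t\,h^\circ(2^k)\ge k^2\}.$$
Since $M$ is nondecreasing, Proposition 2 at the extreme admissible $t$ gives $P(A_k)\le7d/k^2$ and $P(B_k)\le c/k^2$. (If $H^\circ(2^k)=0$, then $A_k$ is null. If $h^\circ(2^k)=0$, then $B_k$ is empty.) By the Borel–Cantelli lemma, almost surely only finitely many of these events occur. Fix such an outcome.

Given $R>0$, choose $k$ with $R\le2^k<2R$. Then $H^\circ(2^k)\le H(x,R)$ and $h^\circ(2^{k-1})\ge h(x,R)$. Both $k^2$ and $(k-1)^2$ are at most $\Lambda(R)=(1+|\log_2R|)^2$. So for all sufficiently small and all sufficiently large $R$, and all $t>0$,
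$$\begin{aligned}t\,H(x,R)\le1/\Lambda(R)&\ \Longrightarrow\ M_t<2R,\\ t\,h(x,R)\ge\Lambda(R)&\ \Longrightarrow\ M_t\ge R/2.\end{aligned} \tag{9}$$

The rest is deterministic. Fix one of the regimes $R\to\infty$ or $R\to0$. Write $\alpha\prec\gamma$ if $R^{\alpha-\gamma}\to0$. Thus $\prec$ means $<$ in the first regime and $>$ in the second. Recall that $H(x,R)\le H(R)$ and $h(x,R)\ge h(R)$.

*Rows 1 and 2.* By the definition of the index, there is $\alpha>0$ with $\lambda\prec\alpha$ and $R^\alpha H(x,R)\to0$. This is a full limit in row 1 and a limit along a sequence in row 2. Choose $\gamma$ with $\lambda\prec\gamma\prec\alpha$ and put $t=R^\gamma$. Then $\Lambda(R)\,tH(x,R)\to0$, so by (9), eventually,
$$t^{-1/\lambda}M_t\le2R^{(\lambda-\gamma)/\lambda}\to0.$$

*Rows 3 and 4.* Let $\delta$ be the index in question and choose $\alpha,\gamma$ with $\delta\prec\alpha\prec\gamma\prec\lambda$. Then $\alpha$ is not in the set defining $\delta$. So $R^\alpha h(x,R)$ is bounded away from zero, along a sequence in row 3 and eventually in row 4. Put $t=R^\gamma$. Then $t\,h(x,R)/\Lambda(R)\to\infty$, so by (9), eventually,
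$$t^{-1/\lambda}M_t\ge\tfrac12R^{(\lambda-\gamma)/\lambda}\to\infty.$$

In every case $\gamma>0$, so $R\mapsto R^\gamma$ is an increasing bijection of $(0,\infty)$. Full limits in $R$ therefore give rows 1 and 4, and limits along sequences give rows 2 and 3. ∎

## 6. The absolute constant in (B)

We show that Proposition 2 holds with $c=80$. Let $m$ in (4) now be the standard Gaussian measure, so that $u(w)=1-e^{-|w|^2/2}\le1$.

**Lemma 3.** *For $\psi$ of the form* (7) *and $z\in\mathbb R^d$,*
$$\psi(z)\le(2+|z|^2)\int\psi\,dm,\qquad\int(z\cdot\xi)^2\psi(\xi)\,m(d\xi)\le3|z|^2\int\psi\,dm.$$

*Proof.* By (7) it suffices to treat $\psi=\psi_w$. Put $s=|w|^2/2$. Since $e^s\ge1+s$,
$$se^{-s}\le\frac s{1+s}\le1-e^{-s}=\int\psi_w\,dm.$$
From $\psi_w(z)\le\min(2,|z|^2s)$ we get $(1+s)\psi_w(z)\le(2+|z|^2)s$, which proves the first claim.

For the second, differentiate $\int\cos(\xi\cdot w)\,m(d\xi)=e^{-|w|^2/2}$ twice in the direction $z$. This gives
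$$\int(z\cdot\xi)^2\psi_w(\xi)\,m(d\xi)=|z|^2(1-e^{-s})+(z\cdot w)^2e^{-s}.$$
Now use $(z\cdot w)^2\le2s|z|^2$. ∎

Take $L=3KR$ and $|y-x|\le R$. Put $\psi(\xi)=\operatorname{Re}p(y,\xi/L)$ and $z=(y-x)/L$, so that $K^2|z|^2\le1/9$. By (6), the inequality $1-v\ge\frac12(1-v^2)$, and the second claim of Lemma 3,
$$F(y)\ge\frac12\int\big(1-K^2(z\cdot\xi)^2\big)\psi(\xi)\,m(d\xi)\ge\frac13\int\psi\,dm.$$
By the first claim,
$$h^\circ(R)\le\sup_{|\zeta|\le3aK}\psi(\zeta)\le3\,(2+9a^2K^2)\,F(y)\le80\,F(y).$$
As in (8), now with $u\le1$, we obtain $t\,h^\circ(R)\,P(M_t<R)\le80$. This completes the proof of the theorem. ∎

## 7. Two examples

These justify the remarks in Sections 1 and 2. The proof does not use them.

**Example 1: one frequency is not enough.** In $\mathbb R^2$, let $dX=v(X)\,dW$, where $W$ is a real Brownian motion and $v(y)=(\cos y_1,\sin y_1)$. Then $p(y,\xi)=\frac12(\xi\cdot v(y))^2$, and (S) holds.

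For $R\ge\pi/2$, every $\xi$ is orthogonal to $v(y)$ for some $y$ with $|y-x|\le R$. So $\sup_\xi\inf_{|y-x|\le R}\operatorname{Re}p(y,\xi)=0$, and the single-cosine bound says nothing. In contrast, $h(R)=a^2/(2R^2)$, so $\delta_0=2$. Part (C) gives $t^{-1/\lambda}M_t\to\infty$ as $t\to\infty$ for every $\lambda>2$.

**Example 2: continuity of $\ell$, $Q$ and $n$ does not suffice for (A).** Let $d=1$, $\chi=\mathbf 1_{[-1,1]}$ and $A=\bigcup_{k\ge1}[4^{-k},2\cdot4^{-k}]$. Let $X$ move to the right at unit speed and jump by $2+\mathbf 1_A(X_{s-})$ at the times $s$ of a rate-one Poisson process. Then $\ell=1$, $Q=0$ and $n=1$ are constant, and $p(y,\pi)=-i\pi+2\cdot\mathbf 1_A(y)$.

Start at $x=0$. With probability $e^{-t}$ we have $X_s=s$ on $[0,t]$. Identity (3), which needs no continuity, therefore gives
$$\frac{1-Ee^{i\pi Y_{t\wedge\sigma}}}t=-i\pi+2\,\frac{\operatorname{Leb}(A\cap[0,t])}t+O(t).$$
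The ratio $\operatorname{Leb}(A\cap[0,t])/t$ equals $1/3$ at $t=4^{-k}$ and $2/3$ at $t=2\cdot4^{-k}$. So the limit does not exist.
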